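\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\dreg}{d_{\mathrm{reg}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{im}}

\title{The Degree of Regularity of Generic Overdetermined Systems\\ via Random Phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cost of solving $m$ polynomial equations in $n$ variables by Gr\"obner bases or linearization is governed by their degree of regularity. For $m>n$, this degree is usually computed under the unproved assumption that a generic system is semi-regular. For quadrics with $n\ll m\ll n^2$, the assumption predicts the value $(1+o(1))\,n^2/(8m)$.

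We prove this prediction in characteristic zero, together with its analogue for forms of any fixed degree. In this range we also show that Fr\"oberg's conjecture holds in every degree outside a window of relative width $o(1)$ around the predicted value. For $m=\alpha n$ we obtain a lower bound that is linear in $n$ and applies to every system, generic or not. The standard dimension count gives only order $\sqrt n$ for quadrics.

We follow the strategy of Chattopadhyay, Ringach, and Spooner for product expansion, in which a generic exactness statement is certified by an operator norm bound at a random point. Our operator is the remainder of an alternating sum over heaps of pieces. The Cartier--Foata identity shows that this remainder is small almost up to the threshold predicted by Fr\"oberg.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

A \emph{homogeneous system} is a sequence $f=(f_1,\dots,f_m)$ of forms of degrees $k_1,\dots,k_m$ in $S=\K[x_1,\dots,x_n]$. It is \emph{overdetermined} if $m>n$. Its \emph{degree of regularity} $\dreg(f)$ is the least $D$ such that the ideal $(f)$ contains every form of degree $D$. Applied to the leading forms of a system of equations, this number controls the size of the matrices in Gr\"obner basis computations \cite{BFS04,ST21,DS26}. It is therefore a basic parameter in algebraic cryptanalysis. We say that \emph{general} forms have a property if it holds outside the zero set of a nonzero polynomial in their coefficients.

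\paragraph{Semi-regularity.}
One expects general forms to satisfy no relations except the trivial ones $f_af_b=f_bf_a$, for as long as dimensions allow.

\begin{definition}
The system $f$ is \emph{$D$-regular} if, for all $a\in[m]$ and $j\le D$, multiplication by $f_a$ is injective from degree $j-k_a$ to degree $j$ of $S/(f_1,\dots,f_{a-1})$. It is \emph{semi-regular} if it is $(\dreg(f)-1)$-regular.
\end{definition}

If $f$ is $D$-regular, then up to degree $D$ the Hilbert series of $S/(f)$ agrees with
\[
\cF_n(t)=\frac{\prod_{a=1}^m(1-t^{k_a})}{(1-t)^n}.
\]
Fr\"oberg \cite{Fro85} conjectured that the Hilbert series for general forms is $\cF_n$, truncated just before its first nonpositive coefficient. Bardet, Faug\`ere, Salvy, and Yang \cite{BFS04,BFSY05} located this coefficient asymptotically. For $m=\alpha n$ quadrics it occurs in degree $(\alpha-\frac12-\sqrt{\alpha(\alpha-1)}+o(1))\,n$, which behaves like $n^2/(8m)$ for large $\alpha$. Their formulas assume semi-regularity. We ask whether general systems really behave in this way when the degree of regularity grows with $n$.

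\subsection{Motivation}

\paragraph{What is known.}
Fr\"oberg's conjecture holds for $m\le n$, for $n\le3$ \cite{Fro85,Ani86}, and for $m=n+1$ in characteristic zero \cite{Sta80}. For forms of a common degree $k$ it holds in degree $k+1$ \cite{HL87}, and Nenashev \cite{Nen17} gave a numerical criterion covering further cases. Recently, Boij, Dannetun, and Lundqvist \cite{BDL26} proved it in degree $k+2$ for $k>2$, and up to degree $2k-1$ for large $n$. The trivial relations first appear in degree $2k$. For fixed $k$ and $m\ge2n$, we know of no result that reaches degrees growing with $n$.

Upper bounds of the right order are available. Hsieh and Kothari \cite{HK22} refute random real quadratic systems in degree $O(\lceil n^2/m\rceil)$. Kothari, Metger, O'Donnell, Shutty, and Wu \cite{KMOSW26} prove a bound of this order on the degree of regularity of the systems arising from binary-error LWE. Neither work determines the constant.

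Lower bounds are of a different nature. General forms minimize $\dreg$, so a lower bound for them is a lower bound for \emph{every} system. Fr\"oberg's inequality does not provide one, since it is only lexicographic. The best unconditional bound we know for $m\ge2n$ comes from $m\dim S_{D-k}\ge\dim S_D$. For quadrics it gives $\dreg\ge n/\sqrt m$, the square root of the predicted order.

\paragraph{The technique of \cite{CRS26}.}
Chattopadhyay, Ringach, and Spooner needed many complexes attached to a generic tensor code to be exact. They found a separate real witness for each complex, using random signs. Exactness at a witness follows when an associated operator has norm less than one, and they bound this norm by counting the shapes and labelings of closed walks. Determinant polynomials then combine the witnesses and carry them to other fields. We apply this plan to the Koszul complex of $f$, with a different operator and a different count.

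\subsection{Our results}

For $k\ge2$ and real $y,m>0$, put
\begin{equation}\label{eq:Dstar}
D_*(y,m)=\max_{t>0}\,(yt-kmt^k)=\frac{k-1}{k}\left(\frac{y^k}{k^2m}\right)^{1/(k-1)}.
\end{equation}
For quadrics, $D_*(n,m)=n^2/(8m)$.

\begin{theorem}\label{thm:main}
Fix $k\ge2$ and $0<\eps<1$. There is a constant $C$ such that the following holds whenever $Cn\le m\le n^k/C$. Let $f$ consist of $m$ general forms of degree $k$ in $n$ variables over a field of characteristic zero, and let $D_*=D_*(n,m)$. Then:
\begin{enumerate}
\item[(a)] $f$ is $\lfloor(1-\eps)D_*\rfloor$-regular, and $\dreg(f)>(1-\eps)D_*$;
\item[(b)] $\dreg(f)\le(1+\eps)D_*$;
\item[(c)] Fr\"oberg's conjecture holds for $f$ in every degree $j$ with $|j-D_*|\ge\eps D_*$.
\end{enumerate}
\end{theorem}

Thus $\dreg=(1+o(1))D_*$ whenever $m/n\to\infty$ and $m/n^k\to0$, however slowly. Equivalently, if $D\to\infty$ and $D/n\to0$, then the least number of forms of degree $k$ whose ideal contains all forms of degree $D$ is
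\[
(1+o(1))\,\frac{(k-1)^{k-1}}{k^{k+1}}\cdot\frac{n^k}{D^{k-1}}.
\]
The theorem also covers linearly many equations.

\begin{corollary}\label{cor:linear}
For every $k\ge2$ and $\alpha\ge1$ there is $c>0$ such that the following holds in characteristic zero, for large $n$ and $m\le\alpha n$. A general system of $m$ forms of degree $k$ is $\lfloor cn\rfloor$-regular, and every system of $m$ forms of degree $k$ has $\dreg>cn$. For quadrics one can take $c=(1-o(1))/(8\alpha)$ as $\alpha\to\infty$.
\end{corollary}

The method applies to mixed degrees as well. In every degree $o(n)$, it shows that the positive part of Fr\"oberg's prediction is correct at the price of $o(n)$ extra variables. Throughout, for $1\le D\le n$ we write
\[
L=D\bigl(1+\log(n/D)\bigr).
\]

\begin{theorem}\label{thm:mixed}
For every $k$ there is a constant $C$ such that the following holds. Let $k_1,\dots,k_m\in[k]$, let $1\le D\le n$, and let $0\le n'\le n-C\sqrt{nL}$. Suppose that the coefficients of $\cF_{n'}$ are nonnegative up to degree $D$. Then general forms of degrees $k_1,\dots,k_m$ in $n$ variables are $D$-regular, and Fr\"oberg's conjecture holds for them up to degree $D$. This is true over every infinite field, apart from at most $\exp(CL)$ positive characteristics.
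\end{theorem}

These results have three limitations. They do not settle Fr\"oberg's conjecture inside the window in Theorem~\ref{thm:main}(c). They do not give the exact constant for a fixed ratio $m/n$. As in \cite{CRS26}, they say nothing about a prescribed small characteristic.

\paragraph{Related ideas.}
Our alternating sum is modeled on the resampling proofs of the local lemma \cite{MT10,KS11} and their quantum version \cite{GS17}. It can be viewed as a sum over a right-angled Coxeter group. Dymara \cite{Dym06} proved an analogous vanishing theorem for weighted $L^2$-cohomology below the radius of convergence of the growth series. Part (b) of Theorem~\ref{thm:main} is a short deduction from a theorem of He, Li, Sun, and Zhang \cite{HLSZ19}. The main work is in part (a).

\paragraph{Organization.}
Section~\ref{sec:overview} outlines the proof, and Section~\ref{sec:prelim} collects facts about Koszul homology, power series, and heaps. Section~\ref{sec:main} derives our results from one criterion for $D$-regularity. Section~\ref{sec:exact} reduces that criterion to a norm bound. Section~\ref{sec:norm} reduces the norm bound to a count, which we carry out in Section~\ref{sec:count}. Section~\ref{sec:open} lists open questions.

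\section{Proof Overview}\label{sec:overview}

We describe the lower bound for quadrics. It has four parts.

\begin{enumerate}
\item \emph{One witness for each degree.} It is enough to find, for each degree up to the target, one complex system whose first Koszul homology vanishes in that degree. We take multilinear forms whose coefficients are independent random phases. Dually, we must solve the equations $f_a(\partial)F=v_a$ for every compatible right-hand side $v$.

\item \emph{An approximate solution.} Regard a form of degree $D$ as a tensor on $D$ sites. A \emph{piece} contracts two sites against some $f_a$ and then refills them with a term of $\overline{f_a}$. Repeating the contraction undoes the refill, so an alternating sum over sequences of pieces telescopes. We truncate the sum at total size $M$. This solves the equations with $v-Rv$ in place of $v$, where the \emph{remainder operator} $R$ collects the boundary terms. If $\|R\|<1$, an exact solution exists.

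\item \emph{A second moment.} We never use the same variable twice in the refills. As a result, the product of phases attached to a sequence of pieces almost determines the sequence. The expected squared Hilbert--Schmidt norm of $R$ is then a weighted count of sequences, up to a factor $\exp(O(L))$.

\item \emph{Counting heaps.} After summing over $a$, each pair of sites has weight $\tau=2m/n^2$. Pieces on disjoint pairs commute, so the objects being counted are heaps. Their generating function is the reciprocal of the matching polynomial of the complete graph on $D$ vertices. It converges for $\tau<1/(4D)$, that is, for $D<n^2/(8m)$.
\end{enumerate}

The remainder decays exponentially in $M$, and it must beat the dimension $\exp(O(L))$. This requires $M\gg L$. The supply of unused variables requires $M\ll n$. We take $M\approx\sqrt{nL}$, which explains why $D$ must be at most a small multiple of $n$.

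\section{Preliminaries}\label{sec:prelim}

We write $(n)_j=n(n-1)\cdots(n-j+1)$. The quantity $L$ increases with $D$ on $[1,n]$, so $L\ge\max\{D,\log n,1\}$. Also $\dim S_j\le\binom{n+D}{D}\le\exp(2L)$ for $j\le D$. Unless stated otherwise, constants in $O(\cdot)$ depend only on $k$.

\subsection{Koszul homology}

Let $H_1(f)_j$ be the homology in the middle of
\begin{equation}\label{eq:koszul}
\bigoplus_{a<b}S_{j-k_a-k_b}\longrightarrow\bigoplus_aS_{j-k_a}\longrightarrow S_j ,
\end{equation}
the degree $j$ part of the beginning of the Koszul complex. The following is standard; see \cite{Die15}.

\begin{fact}\label{fact:koszul}
If $H_1(f)_j=0$ for all $j\le D$, then $f$ is $D$-regular.
\end{fact}
\begin{proof}
For $f'=(f_1,\dots,f_{m-1})$ there is an exact sequence
\[
H_1(f')_{j-k_m}\to H_1(f')_j\to H_1(f)_j\to(S/(f'))_{j-k_m}\xrightarrow{\ f_m\ }(S/(f'))_j .
\]
For $j\le D$ the last map is injective and the first is surjective. Induction on $j$ gives $H_1(f')_j=0$ for $j\le D$, and we finish by induction on $m$.
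\end{proof}

\subsection{Positivity of coefficients}

For a real power series $P$, we write $P\succeq_D0$ if its coefficients up to degree $D$ are nonnegative, and $P\succ_D0$ if they are positive. The coefficients $c_j$ of $\exp(yt-\sum_i\gamma_it^i)$ satisfy $c_0=1$ and
\begin{equation}\label{eq:rec}
jc_j=yc_{j-1}-\sum_{i=1}^j i\gamma_ic_{j-i}.
\end{equation}

\begin{lemma}\label{lem:positive}
If all $\gamma_i\ge0$ and $yt_0-\sum_ii\gamma_it_0^i\ge D$ for some $t_0>0$, then $\exp(yt-\sum_i\gamma_it^i)\succ_D0$.
\end{lemma}
\begin{proof}
We show by induction that $c_j\ge c_{j-1}/t_0$ for $1\le j\le D$. The inductive hypothesis gives $c_{j-i}\le t_0^{i-1}c_{j-1}$, so \eqref{eq:rec} gives $jc_j\ge(D/t_0)c_{j-1}$.
\end{proof}

\begin{lemma}\label{lem:compare}
If $0\le n'\le n$, $4D\le n$, and $\cF_{n'}\succeq_D0$, then $\exp(yt-\sum_at^{k_a})\succ_D0$ for $y=n'+3\sqrt{nD}$.
\end{lemma}
\begin{proof}
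The series equals
\[
\cF_{n'}(t)\cdot\exp\Bigl(\sum_a\sum_{i\ge2}\frac{t^{ik_a}}{i}\Bigr)\cdot\exp\Bigl(yt-n'\sum_{i\ge1}\frac{t^i}{i}\Bigr).
\]
The first two factors are $\succeq_D0$ and have constant term $1$. For the third, apply Lemma~\ref{lem:positive} with $t_0=\sqrt{D/n}\le\frac12$. Indeed, $yt_0-n't_0/(1-t_0)\ge(y-n')t_0-2nt_0^2=D$.
\end{proof}

\begin{lemma}\label{lem:firstorder}
Suppose that $y\ge0$, that $\exp(yt-\sum_at^{k_a})\succeq_D0$, and that all $k_a\le D$. Then $\sum_a(D)_{k_a}x^{-k_a}\le D$ for every $x>y$.
\end{lemma}
\begin{proof}
Multiplying by $\exp((x-y)t)$ shows that the coefficients $c_j$ of $\exp(xt-\sum_at^{k_a})$ are positive for $j\le D$. By \eqref{eq:rec}, $jc_j\le xc_{j-1}$, and hence $c_{D-k_a}\ge(D-1)_{k_a-1}x^{1-k_a}c_{D-1}$. Substitute this into $0<Dc_D=xc_{D-1}-\sum_ak_ac_{D-k_a}$ and multiply by $D/(xc_{D-1})$.
\end{proof}

For forms of a single degree, Lemma~\ref{lem:positive} is asymptotically sharp.

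\begin{lemma}\label{lem:negative}
For $k\ge2$ and $\eta>0$ there is $C'$ such that, for all real $y,m>0$, the series $\exp(yt-mt^k)$ has a nonpositive coefficient in some degree at most $(1+\eta)D_*(y,m)+C'$.
\end{lemma}
\begin{proof}
Suppose $c_0,\dots,c_J>0$, and put $\rho_j=jc_j/(yc_{j-1})$ for $1\le j\le J$. By \eqref{eq:rec}, $\rho_j=1$ for $j<k$, and for $j\ge k$,
\[
(1-\rho_j)\,\rho_{j-1}\cdots\rho_{j-k+1}=\beta_j:=km\,(j-1)_{k-1}\,y^{-k}.
\]
Since $\beta_j$ increases, induction shows that $\rho_j\in(0,1]$ is nonincreasing. Let $\beta=\max_{x\in[0,1]}(1-x)x^{k-1}=(k-1)^{k-1}/k^k$. Then
\[
\beta_j\le(1-\rho_j)\rho_{j-k+1}^{k-1}\le\beta+\rho_{j-k+1}-\rho_j .
\]
By \eqref{eq:Dstar}, $\beta=kmD_*(y,m)^{k-1}y^{-k}$. So $\beta_j\ge(1+\eta)\beta$ once $j\ge(1+\eta)D_*(y,m)+k$. From then on, $\rho_j$ drops by at least $\eta\beta$ every $k-1$ steps, which can happen at most $1/(\eta\beta)$ times.
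\end{proof}

\subsection{Heaps}

Consider an alphabet in which each letter $s$ has a nonempty set of \emph{sites} $e(s)\subseteq[D]$. Two letters \emph{commute} if their site sets are disjoint. A \emph{heap} is a word up to swaps of adjacent commuting letters \cite{CF69,Vie86}. Its \emph{pieces} are the occurrences of letters. A heap is determined by its pieces and their order on each site. We write $\ell(w)$ for the number of pieces of $w$, and $|w|$ for the sum of the sizes of their site sets.

A heap is \emph{reduced} if no word representing it has two equal adjacent letters. It \emph{ends in $s$} if some word representing it does.

\begin{fact}\label{fact:pairing}
The map $w\mapsto ws$ is a bijection from reduced heaps not ending in $s$ to reduced heaps ending in $s$.
\end{fact}
\begin{proof}
Let $w$ be reduced. Two equal adjacent letters in a word for $ws$ must include the new piece. The other one is then last in $w$ on all of its sites, so $w$ ends in $s$. Conversely, if $ws$ is reduced, then $w$ is reduced and does not end in $s$. Finally, $ws$ determines $w$.
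\end{proof}

A \emph{shape} is a heap whose letters are the nonempty subsets $e\subseteq[D]$ of size at most $k$.

\begin{lemma}\label{lem:shapes}
Let $y,\gamma_1,\dots,\gamma_k\ge0$ and $\exp(yt-\sum_i\gamma_it^i)\succeq_D0$. For every $x>y$,
\[
\sum_{\text{shapes }u}\ \prod_{\text{pieces $e$ of }u}\frac{\gamma_{|e|}\,|e|!}{x^{|e|}}\ \le\ \Bigl(\frac{x}{x-y}\Bigr)^D .
\]
\end{lemma}
\begin{proof}
By the Cartier--Foata identity \cite{CF69}, as a formal series in $1/x$ the sum is $1/Z(x)$, where
\[
Z(x)=\sum_{\mathcal T}\prod_{e\in\mathcal T}\frac{-\gamma_{|e|}\,|e|!}{x^{|e|}}=\frac{D!}{x^D}\,[t^D]\exp\Bigl(xt-\sum_i\gamma_it^i\Bigr).
\]
Here $\mathcal T$ ranges over families of pairwise disjoint letters, and the second equality is the exponential formula. Factoring out $\exp((x-y)t)$ gives $Z(x)\ge((x-y)/x)^D>0$ for all $x>y$. The series has nonnegative coefficients, so by Pringsheim's theorem it converges to $1/Z(x)$ for all $x>y$.
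\end{proof}

\section{The Degree of Regularity of General Forms}\label{sec:main}

We derive our results from the following criterion, which is proved in the next three sections.

\begin{theorem}\label{thm:criterion}
For every $k$ there is a constant $\Gamma$ with the following property. Suppose that $1\le D\le n$, that $k_1,\dots,k_m\in[k]$, and that $y\ge0$ satisfies
\begin{equation}\label{eq:hyp}
\exp\Bigl(yt-\sum_at^{k_a}\Bigr)\succeq_D0\qquad\text{and}\qquad y+\Gamma\sqrt{nL}\le n .
\end{equation}
Then there is a nonzero integer polynomial $P$ in the coefficients of the forms such that, over any field, $P(f)\ne0$ implies that $f$ is $D$-regular. It has degree $\exp(O(L))$ and vanishes identically modulo at most $\exp(O(L))$ primes.
\end{theorem}

By the Schwartz--Zippel lemma, uniformly random forms over $\mathbb F_q$ are then $D$-regular with probability at least $1-\exp(O(L))/q$, unless the characteristic is one of the exceptional primes.

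\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Take $C\ge\Gamma+3$. Then $4D\le n$, and Lemma~\ref{lem:compare} gives \eqref{eq:hyp} with $y=n'+3\sqrt{nD}$. So general forms are $D$-regular. Since $\cF_n=\cF_{n'}/(1-t)^{n-n'}\succ_D0$, no truncation occurs up to degree $D$. Enlarging $C$ gives the bound on the number of exceptional primes.
\end{proof}

The upper bound uses the tightness of Shearer's bound for the quantum local lemma. We need the following special case. (The original allows factors of unequal dimensions, which can be enlarged to a common multiple.)

\begin{theorem}[He, Li, Sun, and Zhang \cite{HLSZ19}]\label{thm:HLSZ}
Let $2\le k\le d$, and let $\tau\in(0,1]$ be rational. Suppose that $\sum_{\mathcal T}(-\tau)^{|\mathcal T|}\le0$, where $\mathcal T$ ranges over families of pairwise disjoint $k$-subsets of $[d]$. Then there are $b\ge1$ and subspaces $W_e\subseteq(\C^b)^{\otimes e}$ of dimension $\tau b^k$, one for each $k$-subset $e$, such that the spaces $W_e\otimes(\C^b)^{\otimes([d]\setminus e)}$ together span $(\C^b)^{\otimes d}$.
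\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:Dstar}, taking $C$ large makes both $D_*$ and $n/D_*$ as large as we wish.

\emph{Part (a).} Let $D=\lfloor(1-\eps)D_*\rfloor$ and $y=(1-\eps)^{(k-1)/k}n$. Then $D_*(y,m)\ge D$, so $\exp(yt-mt^k)\succ_D0$ by Lemma~\ref{lem:positive}. Append one linear form to the system. The same series can be written as $\exp((y+1)t-t-mt^k)$. Since $n-y\ge\eps n/2$ and $L/n$ is small, the extended system satisfies \eqref{eq:hyp} with $y+1$ in place of $y$. So it is $D$-regular for general forms, and hence so is $f$. Moreover, the linear form gives injections $\K=(S/(f))_0\to\dots\to(S/(f))_D$. Thus $\dreg(f)>D$.

\emph{Part (b).} Let $\eta=\eps/10$. Fix a rational $\tau\in(0,1)$ so small that $d_*=D_*(1,\tau/k!)$ is at least $C'/\eta$, with $C'$ as in Lemma~\ref{lem:negative}. Then $\exp(t-\tau t^k/k!)$ has a nonpositive coefficient in some degree $d$ with $k\le d\le(1+2\eta)d_*$. By the exponential formula, $d!$ times this coefficient is the sum in Theorem~\ref{thm:HLSZ}. Let $b$ be the integer given by that theorem.

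We claim that, for large $n_0$, there are at most $(1+\eta)\tau n_0^k/k!$ complex forms of degree $k$ in $n_0$ variables whose ideal contains all forms of degree $d$. Take $q=\lceil n_0/b\rceil$ blocks of $b$ variables, and use two kinds of generators.
\begin{itemize}
\item For each $k$-set of blocks, take $\tau b^k$ general forms that are linear in each of these blocks. Spanning is an open condition, so by Theorem~\ref{thm:HLSZ} the ideal contains every product of $d$ variables from distinct blocks.
\item Take all monomials of degree $k$ with two factors from the same block. There are at most $b(qb)^{k-1}$ of them, and every remaining monomial of degree $d$ is divisible by one.
\end{itemize}
The total is at most $(1+o(1))\tau n_0^k/k!$ as $n_0\to\infty$. Setting the surplus variables to zero proves the claim.

Now split the $n$ variables into $g=\lfloor(1+5\eta)D_*/d_*\rfloor$ groups of size at most $n_0=\lceil n/g\rceil$, and apply the claim to each group. For large $C$, the number $n_0$ is large, $n_0^k\le(1+\eta)(n/g)^k$, and $gd_*\ge(1+4\eta)D_*$. By \eqref{eq:Dstar}, the number of forms used is at most
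\[
(1+\eta)^2\,\frac{\tau n^k}{k!\,g^{k-1}}=(1+\eta)^2\,m\Bigl(\frac{D_*}{gd_*}\Bigr)^{k-1}\le m .
\]
Their ideal contains every monomial of degree $gd$, and $gd\le(1+5\eta)(1+2\eta)D_*\le(1+\eps)D_*$. This is witnessed by a nonzero minor, which is an integer polynomial in the coefficients. So it holds for general forms over every field of characteristic zero.

\emph{Part (c).} For $j\le(1-\eps)D_*$, part (a) shows that $\dim(S/(f))_j$ is positive and equals $[t^j]\cF_n$. For $j\ge(1+\eps)D_*$, part (b) shows that it is zero. It remains to check that $\cF_n$ has a nonpositive coefficient in some degree at most $D'=\lfloor(1+\eps)D_*\rfloor$. If not, Lemma~\ref{lem:compare} gives $\exp(yt-mt^k)\succ_{D'}0$ for $y=n+3\sqrt{nD'}$. For large $C$ the ratio $y/n$ is close to $1$, and this contradicts Lemma~\ref{lem:negative}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
Apply Theorem~\ref{thm:main}(a) to $\lceil\max\{\alpha,C\}n\rceil$ forms. An initial segment of a $D$-regular system is $D$-regular. The condition $(f)_D=S_D$ is open and is preserved by adding forms, so no system of $m\le\alpha n$ forms satisfies it. As $\alpha\to\infty$ we may let $\eps\to0$.
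\end{proof}

\section{Exactness of the Koszul Complex via the Remainder Operator}\label{sec:exact}

Our goal is now to produce a witness in a single degree.

\begin{proposition}\label{prop:witness}
If $\Gamma$ is large enough and \eqref{eq:hyp} holds, then some system $f$ over $\C$ of degrees $k_1,\dots,k_m$ has $H_1(f)_D=0$.
\end{proposition}

\paragraph{Setup.}
Forms of degree greater than $D$ play no role, so assume that all $k_a\le D$. Put $M=\lceil\sqrt{nL}\rceil\le2\sqrt{nL}$. By \eqref{eq:hyp} we have $D\le L\le\sqrt{nL}/\Gamma\le n/\Gamma^2$. So for large $\Gamma$,
\begin{equation}\label{eq:params}
2kD\le M\le n/8 .
\end{equation}
From here on, constants in $O(\cdot)$ do not depend on $\Gamma$. Lemma~\ref{lem:firstorder} gives
\begin{equation}\label{eq:first}
\sum_a(D)_{k_a}n^{-k_a}\le D,\qquad\text{and hence}\qquad m\le Dn^k .
\end{equation}

\begin{definition}[Random model]
For $a\in[m]$ and $I\subseteq[n]$ with $|I|=k_a$, let the $\sigma_{a,I}$ be independent and uniform on the complex unit circle. Set $f_a=k_a!\sum_I\sigma_{a,I}\prod_{i\in I}x_i$.
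\end{definition}

Let $\cK=\bigoplus_aS_{D-k_a}$. Call $v\in\cK$ a \emph{cocycle} if $f_a(\partial)v_b=f_b(\partial)v_a$ for all $a,b$. Call it a \emph{coboundary} if $v=(f_a(\partial)F)_a$ for some $F\in S_D$. Transpose \eqref{eq:koszul} under the perfect pairing $(g,F)\mapsto g(\partial)F$. This shows that $H_1(f)_D=0$ if and only if every cocycle is a coboundary.

We give $\cK$ the Hermitian norm in which monomials are orthogonal and $\|x^\mu\|^2=\mu!:=\prod_i\mu_i!$.

\subsection{Contractions and refills}

We use the alphabet of letters $s=(e,a)$, where $a\in[m]$ and $e=e(s)\subseteq[D]$ has size $k_a$. We call $a$ the \emph{index} of $s$.

For $X\subseteq[D]$, the space $(\C^n)^{\otimes X}$ has a basis $\bb_\iota$ indexed by maps $\iota:X\to[n]$. For a letter $s=(e,a)$ and an injection $\lambda:e\to[n]$, define the \emph{contraction} and the \emph{refill} by
\[
C_s\bb_\iota=\sigma_{a,\iota(e)}\,\bb_{\iota|_{X\setminus e}}\quad(e\subseteq X),
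\qquad
B_{s,\lambda}\bb_\iota=\overline{\sigma_{a,\lambda(e)}}\,\bb_{\iota\cup\lambda}\quad(e\cap X=\varnothing).
\]
Here $C_s\bb_\iota=0$ if $\iota$ is not injective on $e$. We have $C_sB_{s,\lambda}=\mathrm{Id}$, and operators belonging to commuting letters commute.

To pass between tensors and forms, let $\pi(\bb_\iota)=\prod_{i\in X}x_{\iota(i)}$. For a form $G$ of degree $|X|$, let $G^X=\sum_\iota\bigl((\prod_{i\in X}\partial_{\iota(i)})G\bigr)\bb_\iota$. For $T\in(\C^n)^{\otimes D}$, Euler's identity, the definition of $f_a$, and the product rule give, respectively,
\begin{equation}\label{eq:polar}
\pi(G^X)=|X|!\,G,\qquad
C_{(e,a)}G^X=(f_a(\partial)G)^{X\setminus e},\qquad
f_a(\partial)\pi(T)=k_a!\sum_{|e|=k_a}\pi(C_{(e,a)}T).
\end{equation}
For $v\in\cK$ and $s=(e,a)$, put $v_s=v_a^{[D]\setminus e}$. If $v$ is a cocycle, then $C_{s'}v_s=C_sv_{s'}$ whenever $s$ and $s'$ commute.

\subsection{Constructing the remainder operator}

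A \emph{slot} of a heap is a pair consisting of a piece and one of its sites. A \emph{labeling} of $w$ is an injection $\lambda$ from its $|w|$ slots to $[n]$. For each nonempty reduced heap $w$ with $|w|\le M$, fix a word $s_1\cdots s_\ell$ representing it. For $v\in\cK$, define
\[
\Phi_w(v)=\frac1{(n)_{|w|}}\sum_\lambda B_{s_\ell,\lambda_\ell}C_{s_\ell}\cdots B_{s_2,\lambda_2}C_{s_2}\,B_{s_1,\lambda_1}v_{s_1}\ \in(\C^n)^{\otimes D},
\]
where $\lambda$ ranges over labelings and $\lambda_j$ is its restriction to the $j$-th piece.

\begin{definition}[Remainder operator]
For a letter $s$, let $\partial_s$ be the set of reduced heaps $w$ that do not end in $s$ and satisfy $|w|\le M<|ws|$. These are nonempty heaps, since $M\ge k$. Define the linear map $R:\cK\to\cK$ by
\[
(Rv)_a=\frac{k_a!}{D!}\sum_{|e|=k_a}\ \sum_{w\in\partial_{(e,a)}}(-1)^{\ell(w)}\,\pi\bigl(C_{(e,a)}\Phi_w(v)\bigr).
\]
\end{definition}

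\begin{lemma}\label{lem:telescope}
If $v$ is a cocycle, then $v-Rv$ is a coboundary.
\end{lemma}
\begin{proof}
First, $\Phi_w(v)$ does not depend on the chosen word. A swap of adjacent commuting letters after the first position is harmless, since their operators commute. A swap of the first two letters is harmless because, omitting the labelings from the notation,
\[
B_{s'}C_{s'}B_sv_s=B_{s'}B_sC_{s'}v_s=B_sB_{s'}C_sv_{s'}=B_sC_sB_{s'}v_{s'} .
\]

Next, a uniform labeling of $ws$ restricts to a uniform labeling of $w$, and $C_sB_{s,\lambda}=\mathrm{Id}$. Hence $C_s\Phi_{ws}(v)=C_s\Phi_w(v)$ whenever $ws$ is reduced and $|ws|\le M$. This includes the empty heap if we interpret $C_s\Phi_\varnothing(v)$ as $v_s$.

Let $T=-\sum_w(-1)^{\ell(w)}\Phi_w(v)$, summed over nonempty reduced heaps with $|w|\le M$. By Fact~\ref{fact:pairing}, the terms for $w$ and $ws$ in $v_s-C_sT$ cancel, except at the boundary. That is,
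\[
v_s-C_sT=\sum_{w\in\partial_s}(-1)^{\ell(w)}C_s\Phi_w(v).
\]
Put $s=(e,a)$, apply $(k_a!/D!)\,\pi$, and sum over $e$. By \eqref{eq:polar}, this gives $v_a-f_a(\partial)\pi(T)/D!=(Rv)_a$.
\end{proof}

The next bound is proved in Section~\ref{sec:norm}.

\begin{proposition}\label{prop:norm}
$\E\,\|R\|_{\mathrm{HS}}^2\le\exp\bigl(O(L)-\Gamma L/8\bigr)$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:witness}]
For large $\Gamma$, some choice of phases has $\|R\|_{\mathrm{HS}}<1$. Then $\mathrm{Id}-R$ is injective. By Lemma~\ref{lem:telescope} it maps the cocycles into their subspace of coboundaries. So these two spaces have the same dimension and are equal.
\end{proof}

\subsection{From the complex numbers to other fields}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Discard the forms of degree greater than $D$. Since $L$ increases with $D$, condition \eqref{eq:hyp} also holds in every degree $1\le j\le D$. Proposition~\ref{prop:witness} gives a witness for each such $j$.

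At the witness, the ranks of the two maps in \eqref{eq:koszul} add up to the dimension of the middle term. For each map, choose a minor of size equal to its rank that is nonzero there. Let $P$ be the product of these $2D$ minors, viewed as a polynomial in the coefficients of the forms. It is nonzero because each factor is.

Suppose $P(f)\ne0$ over some field. Then in each degree both ranks are at least as large as at the witness. The two maps compose to zero, so $H_1(f)_j=0$ for all $j\le D$. Fact~\ref{fact:koszul} shows that $f$ is $D$-regular.

By \eqref{eq:first}, each minor has size at most $\Delta=m\binom{n+D}{D}\le\exp(O(L))$. Its entries are zero or signed variables, so its coefficients are at most $\Delta!$ in absolute value. Hence $\deg P\le2D\Delta$, and $P$ vanishes identically modulo at most $2D\log_2(\Delta!)\le\exp(O(L))$ primes.
\end{proof}

\section{Bounding the Norm of the Remainder Operator}\label{sec:norm}

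We keep the setup of Section~\ref{sec:exact} and turn Proposition~\ref{prop:norm} into a counting problem.

\subsection{Histories}

Let $N=n+2k$ and fix a map $\iota:[D]\to[N]$. Let $U$ be its image, and let $\mu_c=|\iota^{-1}(c)|$ for $c\in[N]$.

Consider a reduced heap $w$ with an injection $\lambda$ from its slots to $[N]$. We picture it as a process. Each site $i$ starts with an \emph{initial token} labeled $\iota(i)$. The pieces act in order. Each one removes the tokens on its sites and places new tokens, labeled according to $\lambda$.

\begin{definition}
The pair $h=(w,\lambda)$ is a \emph{history} if no piece removes two tokens with the same label. For a piece $j$, let $a_j$ be its index, $I_j$ the set of labels it removes, and $J_j$ the set of labels it places. The \emph{charge} of $h$ is the function
\[
\chi_h(a,I)=\#\{j:(a_j,I_j)=(a,I)\}-\#\{j:(a_j,J_j)=(a,I)\}.
\]
We write $|h|=|w|$, and we let $\nu_h$ be the vector of multiplicities of the labels on the final tokens.
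\end{definition}

The sets $J_j$ are pairwise disjoint, so $\chi_h\ge-1$. The charge determines $\nu_h$, since $\nu_h=\mu-\sum_{a,I}\chi_h(a,I)\mathbf 1_I$.

Let $\cH$ be the set of histories with $M<|h|\le M+k$, and define the \emph{collision sum}
\[
\Xi_\iota=\sum_{\substack{h,h'\in\cH\\ \chi_h=\chi_{h'}}}\nu_h!\,N^{-|h|-|h'|}.
\]
We prove the following in Section~\ref{sec:count}.

\begin{proposition}\label{prop:collisions}
For every $\iota$, we have $\Xi_\iota\le\mu!\,\exp\bigl(O(L)-\Gamma L/8\bigr)$.
\end{proposition}

\subsection{The second moment}

\begin{proof}[Proof of Proposition~\ref{prop:norm}]
Both $m$ and $\dim\cK$ are at most $\exp(O(L))$. So it suffices to show that
\[
\E\|(Rv)_a\|^2\le\mu!\,\exp\bigl(O(L)-\Gamma L/8\bigr)
\]
for every $a$, when $v$ is a monomial $x^\mu$ placed in a single component $a_0$.

For this $v$, the tensor $v_{s_1}$ vanishes unless $s_1=(e_0,a_0)$ for some $e_0$. In that case it is $(D-k_{a_0})!$ times the average of $\bb_\iota$ over the maps $\iota:[D]\setminus e_0\to[n]$ with multiplicities $\mu$. Therefore $(Rv)_a$ is a linear combination, with fixed coefficients of total absolute value at most $k!\,4^D$, of the forms
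\[
G=\sum_w\frac{(-1)^{\ell(w)}}{(n)_{|w|}}\sum_\lambda\pi\bigl(C_sB_{s_\ell,\lambda_\ell}C_{s_\ell}\cdots B_{s_1,\lambda_1}\bb_\iota\bigr).
\]
Here $s=(e,a)$, $s_1=(e_0,a_0)$, and $\iota$ are fixed, and $w$ ranges over the heaps in $\partial_s$ whose chosen word begins with $s_1$. By the triangle inequality it is enough to bound $\E\|G\|^2$.

Extend $\iota$ to $e_0$ using the labels $n+1,\dots,n+k_{a_0}$. Extend each $\lambda$ to the last piece of $ws$ using the labels $n+k+1,\dots,n+k+k_a$ in a fixed order. By Fact~\ref{fact:pairing}, each nonzero term of $G$ then becomes a history $h\in\cH$ on the heap $ws$. Distinct terms give distinct histories.

Apart from its scalar coefficient, such a term is a Laurent monomial in the phases times a monomial $x^\nu$. The exponent vector of the phases differs from $\chi_h$ by a vector that does not depend on $h$. The added labels have multiplicity one, so $\nu!=\nu_h!$ and $\mu!$ is unchanged. By \eqref{eq:params} and $M^2\le4nL$, the scalar coefficient has absolute value
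\[
\frac1{(n)_{|w|}}\le N^k\Bigl(\frac N{n-M}\Bigr)^MN^{-|h|}\le\exp(O(L))\,N^{-|h|}.
\]
Distinct Laurent monomials in the phases are orthonormal. Hence $\E\|G\|^2\le\exp(O(L))\,\Xi_\iota$, and Proposition~\ref{prop:collisions} finishes the proof.
\end{proof}

\section{Counting Colliding Histories}\label{sec:count}

It remains to prove Proposition~\ref{prop:collisions}. We first bound the total weight of the histories with a given charge. We then sum this bound over histories, and finally count shapes.

Put $\theta=2kD/N\le1/8$. A history in $\cH$ has at most $2M$ pieces, and \eqref{eq:params} gives
\begin{equation}\label{eq:theta}
(1-\theta)^{-2M}\le\exp(4\theta M)\le\exp(kD).
\end{equation}

\subsection{Cancellations in the charge}

Say that a piece $j'$ \emph{cancels} a piece $j$ if $(a_{j'},I_{j'})=(a_j,J_j)$. We allow $j'=j$. Cancellations hide information from the charge, but they can only occur through initial tokens.

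\begin{fact}\label{fact:cancel}
Suppose that $j'$ cancels $j$.
\begin{enumerate}
\item[(i)] Every token removed by $j'$ is initial or was placed by $j$.
\item[(ii)] At least one token removed by $j'$ is initial.
\item[(iii)] In a cyclic sequence of pieces, each cancelling the previous one, some piece removes only initial tokens.
\end{enumerate}
\end{fact}
\begin{proof}
Part (i) holds because no piece other than $j$ places a label in $J_j$.

If (ii) fails, then $j'$ removes exactly the tokens placed by $j$. The two pieces then have the same letter, and no piece between them touches their sites. This is impossible in a reduced heap.

For (iii), take the piece of the cycle that comes first in some word for the heap. The piece it cancels has not yet placed any tokens, so (i) applies.
\end{proof}

\subsection{Histories with a given charge}

For a charge $\chi$, let $r_a(\chi)$ be the number of sets $J$ with $\chi(a,J)=-1$, and put
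\[
\omega(\chi)=\prod_ar_a(\chi)!\,\Bigl(\frac{k_a!}{N^{k_a}}\Bigr)^{r_a(\chi)} .
\]

\begin{lemma}\label{lem:fiber}
For every charge $\chi$, we have $\displaystyle\sum_{h\in\cH:\ \chi_h=\chi}\nu_h!\,N^{-|h|}\le\exp(O(D))\,\mu!\,\omega(\chi)$.
\end{lemma}
\begin{proof}
The \emph{record} of a history is the set of triples $(a_j,I_j,J_j)$. These triples are distinct, because the $J_j$ are disjoint. Write $\nu$ for the common value of $\nu_h$.

\emph{Histories with a given record.} For each label $c$ there are $t_c\le\mu_c+1$ tokens with that label. These are the initial ones, and one more if $c$ lies in some $J_j$. Specify which of them is removed by each triple with $c\in I_j$. This can be done in at most $t_c!/\nu_c!$ ways. Next, for each triple, specify the bijection $I_j\to J_j$ that pairs the labels on the same site.

Following each site from its initial token now recovers the pieces on that site, their order, and their labels. So these choices determine the history. Since $(\mu_c+1)!\le2^{\mu_c}\mu_c!$, a record belongs to at most $(2^D\mu!/\nu!)\prod_jk_{a_j}!$ histories.

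Give each triple $(a,I,J)$ the weight $k_a!/N^{k_a}$, and each record the product of the weights of its triples. It now suffices to show that the records with charge $\chi$ have total weight at most $\exp(O(D))\,\omega(\chi)$.

\emph{Records with a given charge.} View the triple $(a,I,J)$ as an arrow from the vertex $(a,I)$ to the vertex $(a,J)$. Every vertex has in-degree at most one, and out-degree minus in-degree equals $\chi$. So the arrows split into directed paths and pairwise distinct directed cycles. A vertex with $\chi>0$ starts $\chi$ paths, and a vertex with $\chi=-1$ ends one path. In particular, there are $r_a(\chi)$ paths of index $a$, and at most $2M$ paths in all. We assign the weight of each arrow to its head.

There are at most $\prod_ar_a(\chi)!$ ways to match the starts of the paths with their ends. Together with the weights of the ends, this gives the factor $\omega(\chi)$.

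By Fact~\ref{fact:cancel}(ii), every interior vertex $(a,J)$ of a path, and every vertex of a cycle, has $J\cap U\ne\varnothing$. For fixed $a$, the total weight of such vertices is at most
\[
D\binom{N-1}{k_a-1}\frac{k_a!}{N^{k_a}}\le\frac{kD}{N}\le\theta .
\]
Summing over the interior of each path therefore contributes at most $(1-\theta)^{-2M}$ in total.

By Fact~\ref{fact:cancel}(iii), every cycle has a vertex $(a,J)$ with $J\subseteq U$. By \eqref{eq:first}, the total weight of all possible cycles is thus at most
\[
\frac1{1-\theta}\sum_a(D)_{k_a}N^{-k_a}\le2D .
\]
Summing over sets of cycles contributes at most $\exp(2D)$. Now apply \eqref{eq:theta}.
\end{proof}

\subsection{Summing over histories}

For a heap $u$, let $r_a(u)$ be its number of pieces of index $a$, and put $\omega(u)=\prod_ar_a(u)!\,(k_a!/N^{k_a})^{r_a(u)}$.

\begin{lemma}\label{lem:delete}
We have $\displaystyle\sum_{h\in\cH}N^{-|h|}\,\omega(\chi_h)\le\exp(O(D))\sum_u\omega(u)$, where $u$ ranges over all heaps, reduced or not, with $M/2\le|u|\le2M$.
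\end{lemma}
\begin{proof}
Let $h=(w,\lambda)\in\cH$. For every piece $j$ that is cancelled, choose a piece $\varphi(j)$ that cancels it. The partial map $\varphi$ preserves indices, and it is injective because the $J_j$ are distinct. Let $u$ be the heap obtained from $w$ by deleting the pieces in $\im\varphi$.

A piece $j$ is uncancelled exactly when $\chi_h(a_j,J_j)=-1$. For each index, the domain and the image of $\varphi$ contain equally many pieces. Hence $r_a(\chi_h)=r_a(u)$ and $\omega(\chi_h)=\omega(u)$.

Let $q(j')$ be the number of initial tokens removed by a piece $j'$. It depends only on $w$. By Fact~\ref{fact:cancel}(ii), $q(j')\ge1$ on $\im\varphi$. So at most $D$ pieces are deleted, and $|u|\ge M-kD\ge M/2$.

\emph{Summing over labelings.} Fix a pair $(w,\varphi)$ that occurs, and let $j'=\varphi(j)$. By Fact~\ref{fact:cancel}(i), exactly $q(j')$ of the tokens placed by $j$ are not removed by $j'$. Since $J_j=I_{j'}$, these must carry the labels of the initial tokens removed by $j'$, in some order. For different $j$ these conditions concern different slots. So at most $N^{|w|}\prod_{j'\in\im\varphi}q(j')!\,N^{-q(j')}$ labelings are consistent with $(w,\varphi)$. The sum in the lemma is therefore at most
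\begin{equation}\label{eq:wphi}
\sum_{(w,\varphi)}\omega(u)\prod_{j'\in\im\varphi}\frac{q(j')!}{N^{q(j')}} .
\end{equation}

\emph{Reinserting the deleted pieces.} The orbits of $\varphi$ consist of one path starting at each piece of $u$, possibly with no further pieces, together with some cycles. Describe a deleted piece $j'=\varphi(j)$ by two sets of sites: those where it removes a token placed by $j$, and those where it removes an initial token. Give this description the weight $q(j')!\,N^{-q(j')}$. For a given letter at $j$, all descriptions have total weight at most
\[
\sum_{q\ge1}\binom kq\binom Dq\frac{q!}{N^q}\le\Bigl(1+\frac DN\Bigr)^k-1\le\theta .
\]
By Fact~\ref{fact:cancel}(iii), we may begin each cycle at a piece that removes only initial tokens. We describe that piece by its letter. By \eqref{eq:first}, these choices have total weight $\sum_a(D)_{k_a}N^{-k_a}\le D$. Different cycles remove different initial tokens, so they have different descriptions.

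The heap $u$, the descriptions along each path, and the set of described cycles determine $(w,\varphi)$. Indeed, they determine $\varphi$ and the letters of all pieces. On each of its sites, a deleted piece either comes first or directly follows its preimage under $\varphi$, and its description says which. So the order on each site can be recovered from the order in $u$.

For fixed $u$, the paths thus contribute at most $(1-\theta)^{-2M}$ to \eqref{eq:wphi}. The set of cycles contributes at most $\exp(D/(1-\theta))$. Now apply \eqref{eq:theta}.
\end{proof}

\subsection{From heaps to shapes}

\begin{proof}[Proof of Proposition~\ref{prop:collisions}]
Lemmas~\ref{lem:fiber} and~\ref{lem:delete} give
\[
\Xi_\iota\le\mu!\,\exp(O(D))\sum_{M/2\le|u|\le2M}\omega(u).
\]
A heap is a shape together with an index for each piece. Let $m_i$ be the number of forms of degree $i$. For a shape with $\ell_i\le2M$ pieces of size $i$, the sum of $\prod_ar_a(u)!$ over all choices of indices is
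\[
\prod_im_i(m_i+1)\cdots(m_i+\ell_i-1)\le\prod_i\gamma_i^{\ell_i},\qquad\text{where }\gamma_i=m_i+2M .
\]

Lemma~\ref{lem:positive} with $t_0=1$ gives $\exp((D+2k^2M)t-2M\sum_{i\le k}t^i)\succ_D0$. Multiplying by the series in \eqref{eq:hyp}, we obtain
\[
\exp\Bigl(y't-\sum_{i\le k}\gamma_it^i\Bigr)\succeq_D0\qquad\text{for }y'=y+D+2k^2M .
\]
Let $x=y+3k^2M$. Then $x-y'\ge D$ by \eqref{eq:params}. Also $n-y\ge\Gamma M/2$ by \eqref{eq:hyp}, so $x\le n-\Gamma M/4$ as soon as $\Gamma\ge12k^2$. For a shape with $|u|\ge M/2$ we have $N^{-|u|}\le(x/n)^{M/2}x^{-|u|}$. Lemma~\ref{lem:shapes} now gives
\[
\sum_{M/2\le|u|\le2M}\omega(u)\le\Bigl(\frac xn\Bigr)^{M/2}\Bigl(\frac x{x-y'}\Bigr)^D\le\exp\Bigl(-\frac{\Gamma M^2}{8n}\Bigr)\Bigl(\frac nD\Bigr)^D\le\exp\bigl(L-\Gamma L/8\bigr).
\]
This proves the proposition, and with it Theorem~\ref{thm:criterion}.
\end{proof}

\section{Open Questions}\label{sec:open}

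\begin{enumerate}
\item For fixed $\alpha>1$, is the degree of regularity of $\alpha n$ general quadrics asymptotic to $(\alpha-\frac12-\sqrt{\alpha(\alpha-1)})\,n$? Our bounds meet only as $\alpha\to\infty$. For fixed $\alpha$, the refills would have to reuse variables.

\item Does Theorem~\ref{thm:main}(a) hold in every characteristic? The case of $\mathbb F_2$ with the field equations is of particular interest in cryptography \cite{HMS17}.

\item How narrow can the window in Theorem~\ref{thm:main}(c) be made? Our lower bound is quantitative, but the upper bound relies on the very large dimensions in Theorem~\ref{thm:HLSZ}.

\item Can the method handle structured generators, such as the squares of linear forms studied in \cite{KMOSW26}? Our second moment uses the independence of all the coefficients.
\end{enumerate}

\end{document}
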